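\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathsf{F}}
\newcommand{\Pa}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\LB}{\ensuremath{\mathit{MITL}[\F_\infty,\Pa_\infty]}}
\newcommand{\MITL}{\ensuremath{\mathit{MITL}[\mathsf{U}_I,\mathsf{S}_I]}}
\newcommand{\MF}{\ensuremath{\mathit{MITL}[\F_I]}}
\newcommand{\DTA}{\ensuremath{\mathit{po2DTA}}}
\newcommand{\NTA}{\ensuremath{\mathit{po2NTA}}}
\newcommand{\first}{\mathit{first}}
\newcommand{\last}{\mathit{last}}
\newcommand{\nxt}{\mathit{next}}
\newcommand{\prv}{\mathit{prev}}
\newcommand{\aft}{\mathit{after}}
\newcommand{\bef}{\mathit{before}}
\newcommand{\Vis}{\mathit{Vis}}
\newcommand{\Scan}{\mathit{Scan}}
\newcommand{\Val}{\mathit{Val}}
\newcommand{\Exit}{\mathit{Exit}}
\newcommand{\Take}{\mathit{Take}}

\begin{document}
\title{Unary Metric Interval Temporal Logic with Lower Bound Constraints:\\
Interpolation and a Decidable Characterization}
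\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Pandya and Shah proved that, over finite strictly monotonic timed words, the
unary logic \LB\ is as expressive as partially ordered two-way deterministic
timed automata. We extend their theorem to nondeterministic automata. Any two
disjoint languages accepted by partially ordered two-way nondeterministic timed
automata are separated by an \LB\ formula. Hence the logic defines exactly the
languages which are accepted, together with their complements, by such automata.
We also characterize these languages by a closure property, and show that the
property can be decided. Definability in \LB\ is PSPACE-complete for
deterministic timed automata and EXPSPACE-complete for MITL formulas. Finally,
we replace the exponential translation from deterministic partially ordered
automata to the logic by a quadratic one.
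\end{abstract}

\section{Introduction}

An equivalence between a temporal logic and a class of automata is most useful
when one can also tell which properties belong to the class. For untimed finite
words, unary temporal logic is a model case. It defines the unambiguous
languages of Sch\"utzenberger \cite{Sch76,TW98,EVW02}, which are the languages of
partially ordered two-way deterministic automata \cite{STV01}. Pin and Weil
\cite{PW97} showed that they are also the languages that lie, together with their
complements, in the first-order class $\Sigma_2$. This class corresponds to
partially ordered nondeterministic automata \cite{STV01}. Moreover, one can decide
whether a regular language is unambiguous, by testing whether its syntactic
monoid is in the variety DA.

For real time, the standard decidable logic is \MITL\ \cite{AFH96}, whose
satisfiability problem is EXPSPACE-complete. Pandya and Shah \cite{PS12} studied
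its fragment \LB, which has only unary modalities and only lower bound
constraints. They proved that this fragment has NP-complete satisfiability and
is equivalent to the partially ordered two-way deterministic timed automata
(\DTA) introduced in \cite{PS10}. Their translation from automata to formulas is
exponential, and it relies on determinism. Their separation results treat
individual languages and give no general test for definability.

Later work has connected larger timed logics with alternating automata
\cite{KMP17,KMMP23}, and has examined the deterministic logics behind the untimed
case \cite{PS14,LP17}. Membership and separation have been studied for
deterministic timed automata. There the positive results bound the number of
clocks in advance \cite{CLP20a,CLP20b}, and the unrestricted separation problem
is reported open in \cite{LLPP26}. We know of no earlier timed version of the
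Pin--Weil theorem, and of no earlier procedure that decides definability in \LB.

We work in the setting of \cite{PS12}, namely pointwise semantics over finite
strictly monotonic timed words. Our results are the following.
\begin{itemize}
\item \emph{Completeness for nondeterministic automata.} Let \NTA\ be the
nondeterministic version of \DTA. Any two disjoint \NTA\ languages are separated
by an \LB\ formula (Theorem~\ref{thm:interp}). So a language is definable exactly
when it and its complement are accepted by \NTA\ (Theorem~\ref{thm:main}). The
theorem of \cite{PS12} covers the case where a single deterministic automaton
serves for both.
\item \emph{A quadratic translation.} Every \DTA\ has an equivalent formula of
quadratic DAG size (Theorem~\ref{thm:quad}).
\item \emph{A characterization without automata.} A language is definable exactly
when it is insensitive to small changes of timing and to the deletion of
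sufficiently deeply \emph{buried} events (Theorem~\ref{thm:main}).
\item \emph{Decidability.} Definability in \LB\ is PSPACE-complete for
deterministic timed automata and EXPSPACE-complete for \MITL\
(Theorem~\ref{thm:decide}). No bound is placed on the size or the constants of
the formula sought. Thus one can decide whether an MITL specification can be
rewritten in the NP-complete fragment.
\end{itemize}

Finite monoids are not available here, so the proofs work directly with words.
Our main tool is a timed form of the turtle programs of \cite{STV01} and the
rankers of \cite{WI09}, close to the deterministic freeze logic of \cite{PS10}.
We show that two words which agree on rankers can be merged into one word that
inherits an accepting run from each. We then describe the events that no short
ranker reaches. In the untimed case these lie deep inside a stretch in which the
same letters keep recurring. With time there are two cases. The stretch may be
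long, or it may be short and keep its recurring form when shifted by integers.

Several ideas come from earlier work. Expressing arbitrary constraints by lower
bounds, relative to a uniquely identified position, is from \cite{PS12}, as is the
use of first and last occurrences in integer translates of an interval. Deleting a
buried event is a timed counterpart of the identity that defines DA. Searching
for pairs of loops with the same alphabet is familiar from untimed separation
algorithms such as those of \cite{PRZ13}.

\section{Unary MITL and Partially Ordered Automata}

\begin{definition}[Timed words]
A timed word over a finite alphabet $\Sigma$ is a nonempty sequence
$\rho=(\sigma_1,\tau_1)\cdots(\sigma_m,\tau_m)$ with $\sigma_i\in\Sigma$ and
$0=\tau_1<\dots<\tau_m$.
\end{definition}
We identify an event with its time stamp. Complements are taken within the set of
timed words. If $p$ is an event other than the first, $\rho-p$ is the word
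obtained by deleting it.

The formulas of \LB\ are
\[
\phi ::= a \mid \neg\phi \mid \phi\lor\phi \mid \F_I\phi \mid \Pa_I\phi ,
\]
where $a\in\Sigma$ and $I$ is $(l,\infty)$ or $[l,\infty)$ with $l\in\mathbb N$.
The formula $\F_I\phi$ holds at an event $p$ if $\phi$ holds at some event $q>p$
with $q-p\in I$, and $\Pa_I$ is symmetric. We omit $I=(0,\infty)$ and put
$\E\phi=\phi\lor\F\phi\lor\Pa\phi$. A formula defines the set of words at whose
first event it holds. From now on, \emph{definable} means definable in \LB. As in
\cite{PS12}, formulas are represented as DAGs and constants are in binary. The
logic \MITL\ has until and since modalities with arbitrary non-singular
intervals, and \MF\ is its unary future fragment.

Two words are \emph{$c$-equivalent} if they have the same sequence of letters and
each difference $\tau_i-\tau_j$ compares in the same way, in both words, with
every integer in $[-c,c]$. A language is \emph{$c$-invariant} if it is a union of
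$c$-equivalence classes. Formulas and timed automata with constants at most $c$
test only such differences, so their languages are $c$-invariant.

\subsection{\NTA\ and \DTA}

\begin{definition}
A \NTA\ has a finite partially ordered set of states. The greatest state is
initial, and there are two terminal states, accept and reject. Every other state
is either right-moving or left-moving. There are finitely many clocks, which store
time stamps and initially hold $0$. A transition is a tuple $(q,a,g,R,q')$, where
$a\in\Sigma\cup\{\triangleright,\triangleleft\}$, $R$ is a set of clocks, and $g$
is a boolean combination of constraints $T-x\sim d$ with $x$ a clock,
$d\in\mathbb Z$ and ${\sim}\in\{<,=,>\}$. Either $q'<q$ (a progress transition), or
$q'=q$ and $R=\emptyset$ (a loop).
\end{definition}
The automaton runs on $\triangleright\rho\triangleleft$, where the markers carry
the first and last time stamps of $\rho$. The head starts on the first event. A
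transition is enabled if the head reads $a$ and $g$ holds with $T$ equal to the
current time stamp. Taking it stores $T$ in the clocks of $R$ and, unless $q'$ is
terminal, moves the head one step in the direction of $q'$. A word is accepted if
some run reaches the accept state.

The automaton is a \DTA\ if exactly one transition is enabled in every
non-terminal configuration and the head never leaves the input. In \cite{PS12} the
guards are conjunctions and the loops are implicit. Splitting guards into disjoint
conjunctions shows that the two definitions give the same languages.

\begin{theorem}[Pandya and Shah \cite{PS12}]\label{thm:ps}
A timed language is definable if and only if it is accepted by a \DTA.
\end{theorem}
We use only the direction from formulas to automata.

\subsection{Sentences with one universal quantifier}

Let first-order variables range over events. The atoms are $a(u)$ and
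$u-v\sim d$, with $d\in\mathbb Z$ and ${\sim}\in\{<,=,>\}$. For $k,c\ge1$, a
\emph{$(k,c)$-sentence} is a finite disjunction of sentences
$\exists x_1\cdots\exists x_k\,\forall y\;\psi$, in which $\psi$ is
quantifier-free and has $|d|\le c$ in all atoms.

\begin{lemma}\label{lem:sentence}
The language of a \NTA\ with $m$ states and constants of absolute value at most
$c$ is defined by an $(m+1,c)$-sentence.
\end{lemma}
\begin{proof}
We write one disjunct for each path of progress transitions from the initial state
to the accept state. Such a path has at most $m-1$ transitions. Use existential
variables for the first event, for the last event, and for the position of each
transition of the path that reads a letter of $\Sigma$. A transition that reads a
marker is given the variable of the first or the last event.

In each state of the path, every clock holds the value of a known variable. Hence
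the following conditions are quantifier-free in these variables and $y$.
\begin{itemize}
\item The event $y$ lies weakly between the events chosen as first and last.
\item Each transition of the path is enabled at its position, and this position
is at or ahead of the place where the head starts in its source state.
\item If the head passes over $y$ in a state of the path, then $y$ enables a loop
at that state.
\end{itemize}
No accepting run loops on a marker, since it would leave the input. So the
conditions hold for all $y$ exactly when the variables describe an accepting run.
\qed
\end{proof}

\section{From Automata to \LB}

\subsection{Timed rankers}

\begin{definition}[Rankers]
Rankers are the terms
\[
r ::= \first \mid \last \mid r+1 \mid r-1 \mid \nxt_a(r) \mid \prv_a(r).
\]
The depth of a ranker is its number of operations. In a word $\rho$, a ranker is
either undefined or has a real value. The values of $\first$ and $\last$ are the
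first and last events. The value of $\nxt_a(r)$ is the least $a$-event strictly
above the value of $r$, and $\prv_a(r)$ is symmetric.
\end{definition}
A value need not be an event. For $d\in\mathbb Z$, the ranker $r+d$ abbreviates
$|d|$ unit steps. We write $\rho\equiv_n\rho'$ if, among the rankers of depth at
most $n$,
\begin{itemize}
\item the same ones are defined in $\rho$ and in $\rho'$;
\item any two defined ones compare in the same way ($<$, $=$ or $>$) in both words;
\item for each letter $a$, the same ones have an $a$-event as their value.
\end{itemize}
This equivalence has finitely many classes.

Let $\theta$ be a formula that holds at no more than one event. Define
\[
\aft_d(\theta)=\begin{cases}\Pa_{(d,\infty)}\theta & d\ge0\\
\E\theta\land\neg\F_{[-d,\infty)}\theta & d<0\end{cases}
\qquad
\bef_d(\theta)=\begin{cases}\F_{(-d,\infty)}\theta & d\le0\\
\E\theta\land\neg\Pa_{[d,\infty)}\theta & d>0\end{cases}
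\]
and $\mathit{at}_d(\theta)=\E\theta\land\neg\aft_d(\theta)\land\neg\bef_d(\theta)$.
If $\theta$ holds at $q$, these formulas hold at $p$ exactly when $p>q+d$, $p<q+d$
and $p=q+d$ respectively. If $\theta$ holds nowhere, neither do they.

\begin{lemma}\label{lem:classes}
Every union of $\equiv_n$-classes is defined by a formula of modal depth $O(n)$.
\end{lemma}
\begin{proof}
Every ranker has the form $r+d$, where $r$ is $\first$, $\last$, or begins with
$\nxt$ or $\prv$. For each such $r$ we build a formula $\theta_r$ that holds
exactly at the value of $r$, and nowhere if $r$ is undefined. Put
$\theta_{\first}=\neg\Pa\top$ and $\theta_{\last}=\neg\F\top$. For $\nxt_a(r+d)$
take $\chi\land\neg\Pa\chi$ with $\chi=a\land\aft_d(\theta_r)$. For $\prv_a(r+d)$
take $\chi\land\neg\F\chi$ with $\chi=a\land\bef_d(\theta_r)$.

Now $\E\theta_r$ says that $r+d$ is defined. The formula
$\E(a\land\mathit{at}_d(\theta_r))$ says that $r+d$ is an $a$-event, and
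$\E(\theta_r\land\aft_{d'-d}(\theta_{r'}))$ says that $r+d>r'+d'$. Every union of
classes is a boolean combination of these formulas. \qed
\end{proof}

\subsection{From \NTA\ to \LB}

The next lemma merges two words that agree on rankers. Between two neighbouring
ranker values, it places the witnesses from the first word before those from the
second. The difficulty is to do this consistently with integer shifts.

\begin{lemma}[Merging]\label{lem:merge}
Let $K_1$ and $K_2$ be defined by $(k,c)$-sentences. Put
\[
D=2kc,\qquad M=k(2D+1),\qquad n=(2M^2+1)D .
\]
If $\rho_1\in K_1$, $\rho_2\in K_2$ and $\rho_1\equiv_n\rho_2$, then
$K_1\cap K_2\neq\emptyset$.
\end{lemma}
\begin{proof}
For $i=1,2$, choose a disjunct $\exists\bar x\,\forall y\,\psi_i$ of the sentence
for $K_i$ that is true in $\rho_i$, and let $X_i$ be the set of its witnesses.
Place $\rho_1$ and $\rho_2$ on disjoint copies $\mathbb R_1$ and $\mathbb R_2$ of
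the real line. Write $r^i\in\mathbb R_i$ for the value of a defined ranker $r$ in
$\rho_i$. Let
\[
Z_i=X_i+\{-D,\dots,D\},\qquad X=X_1\cup X_2,\qquad Z=Z_1\cup Z_2 .
\]
Then $|X|\le2k$ and $|Z_i|\le M$.

\smallskip\noindent\emph{Step 1: a stable depth.}
For $u\in Z_i$ and $v\in Z_j$ with $i\ne j$, write $u\sqsubseteq_h v$ if some
ranker $r$ of depth at most $h$ satisfies $u\le r^i$ and $r^j\le v$. This relation
grows with $h$ and contains at most $2M^2$ pairs. So there is $h\le n-D$ such that
$\sqsubseteq_h$ and $\sqsubseteq_{h+D}$ coincide. Fix this $h$ and write
$\sqsubseteq$ for the common relation.

Suppose that $|d|\le D$ and that $u,v,u+d,v+d$ all lie in $Z$. Replacing a ranker
$r$ by $r+d$ or $r-d$ adds at most $D$ to its depth. Hence
\begin{equation}\label{eq:shift0}
u\sqsubseteq v\iff u+d\sqsubseteq v+d .
\end{equation}

\smallskip\noindent\emph{Step 2: a common order.}
The values of the rankers of depth at most $h$ cut each line into \emph{cells},
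which are single points and open intervals. Since $\rho_1\equiv_n\rho_2$, the cells
of the two lines correspond to each other in order, and we identify them. Define a
total preorder $\preceq$ on $Z$ by comparing cells first. Elements of the same
point cell are tied. Inside an open cell, the elements of $Z_1$ come before those
of $Z_2$, and each group keeps its usual order.

On each $Z_i$ this is the usual order. For $u\in Z_1$ and $v\in Z_2$ we have
\[
v\preceq u\iff v\sqsubseteq u,
\qquad\qquad
u\preceq v\iff (u\sqsubseteq v \text{ or } v\not\sqsubseteq u).
\]
Indeed, neither $u\sqsubseteq v$ nor $v\sqsubseteq u$ holds exactly when $u$ and
$v$ share an open cell. By (\ref{eq:shift0}), whenever $|d|\le D$ and all four
points lie in $Z$,
\begin{equation}\label{eq:shift}
u\preceq v\iff u+d\preceq v+d .
\end{equation}

\smallskip\noindent\emph{Step 3: realizing the order.}
We claim that there is a map $f:X\to\mathbb R$ such that, for all $x,y\in X$ and
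integers $|d|\le c$,
\begin{equation}\label{eq:real}
f(x)+d \text{ compares with } f(y) \text{ as } x+d \text{ compares with } y
\text{ under } \preceq .
\end{equation}
Impose the constraint $f(x)+d\le f(y)$ whenever $x+d\preceq y$, and make it strict
when $x+d\prec y$. By (\ref{eq:shift}), any solution satisfies (\ref{eq:real}).

If these difference constraints have no solution, they contain a simple cycle
$x_0,\dots,x_m=x_0$ with $m\le 2k$ and $x_i+d_i\preceq x_{i+1}$, in which either
$\sum d_i>0$, or $\sum d_i=0$ and some step is strict. Put
$e_i=d_i+\dots+d_{m-1}$ and $e_m=0$, so that $|e_i|\le D$. By (\ref{eq:shift}),
$x_i+e_i\preceq x_{i+1}+e_{i+1}$, and strict steps stay strict. Hence
$x_0+e_0\preceq x_0$, strictly if some step is strict. Both cases are impossible,
so $f$ exists.

Translate $f$ so that its least value is $0$. Let $\rho$ be the word with events
$f(x)$ for $x\in X$, where $f(x)$ carries the letter of $x$. This is well defined.
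If $f(x)=f(y)$ with $x\ne y$, then $x$ and $y$ are the two values of one ranker, so
they carry the same letter.

\smallskip\noindent\emph{Step 4: $\rho\in K_1$.}
Use the images of the witnesses in $X_1$ as witnesses in $\rho$. By
(\ref{eq:real}), it suffices to find, for each $y\in X$, an event $y^*$ of $\rho_1$
that has the letter of $y$ and compares with every $z\in Z_1$ as $y$ does under
$\preceq$. The atoms of $\psi_1$ then have the same truth values at $f(y)$ in
$\rho$ as at $y^*$ in $\rho_1$, where $\psi_1$ holds.

If $y\in X_1$, take $y^*=y$. If $y\in X_2$ lies in a point cell $r^2$, take
$y^*=r^1$. Otherwise $y\in X_2$ lies in an open cell. This cell is bounded, because
$\first$ and $\last$ are rankers. So it is $(s^2,t^2)$ for rankers $s,t$ of depth at
most $h$. Let $a$ be the letter of $y$ and let $r=\prv_a(t)$. Then
$s^2<y\le r^2<t^2$, so $y^*=r^1$ is an $a$-event in $(s^1,t^1)$.

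The points $y$ and $y^*$ compare in the same way with every $z\in Z_1$ outside this
cell. For $z\in Z_1$ inside the cell we have $z\prec y$. If $r^1\le z$, then
$y\sqsubseteq_{h+1}z$ and hence $y\sqsubseteq z$ by Step 1. This is impossible for
two points of one open cell. So $z<y^*$, as required.

\smallskip
The proof that $\rho\in K_2$ is the mirror image, with $\nxt_a(s)$ in place of
$\prv_a(t)$. \qed
\end{proof}

\begin{theorem}[Interpolation]\label{thm:interp}
Let $K_1$ and $K_2$ be disjoint languages defined by $(k,c)$-sentences. There is an
\LB\ formula of modal depth $O(k^5c^3)$ that is true on $K_1$ and false on $K_2$.
In particular, any two disjoint \NTA\ languages are separated by a definable
language.
\end{theorem}
\begin{proof}
Take $n=O(k^5c^3)$ from Lemma~\ref{lem:merge}. The union of the $\equiv_n$-classes
that meet $K_1$ is disjoint from $K_2$, and it is definable by
Lemma~\ref{lem:classes}. The last assertion follows from Lemma~\ref{lem:sentence}.
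\qed
\end{proof}

\subsection{From \DTA\ to \LB\ in quadratic size}

The translation in \cite{PS12} builds a formula for every path of the automaton. It
is enough to build formulas for states and clocks.

\begin{theorem}\label{thm:quad}
Every \DTA\ $\mathcal M$ has an equivalent \LB\ formula of DAG size
$O(|\mathcal M|^2)$.
\end{theorem}
\begin{proof}
For each state $q$ and clock $x$ we define the formulas below. All of them hold
nowhere if the run does not visit $q$. If it does, then
\begin{itemize}
\item $\Vis_q$ holds everywhere;
\item $\Val_{q,x}$ holds exactly at the event whose time stamp $x$ holds in $q$;
\item for non-terminal $q$, $\Scan_q$ holds exactly at the events at or ahead of
the place where the head starts in $q$.
\end{itemize}
For the initial state, $\Vis_q=\top$ and $\Val_{q,x}=\theta_{\first}$. Its formula
$\Scan_q$ is $\top$ if it is right-moving, and $\theta_{\first}$ otherwise.

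Proceed downwards through the order on states. For a guard $g$, let $g^q$ be
obtained by replacing $T-x>d$, $T-x<d$ and $T-x=d$ with $\aft_d$, $\bef_d$ and
$\mathit{at}_d$ of $\Val_{q,x}$. Put $\Exit_q=\Scan_q\land\bigvee(a\land g^q)$, where
the disjunction ranges over the progress transitions from $q$ with $a\in\Sigma$.
For a progress transition $e=(q,a,g,R,q')$ from a right-moving state, put
\[
\Take_e=\begin{cases}
\Scan_q\land a\land g^q\land\neg\Pa\,\Exit_q & a\in\Sigma\\
\Vis_q\land\theta_{\last}\land g^q\land\neg\E\,\Exit_q & a=\triangleleft\\
\bot & a=\triangleright.
\end{cases}
\]
Left-moving states are symmetric. The run leaves $q$ at the first position that
enables a progress transition. So $\Take_e$ holds exactly at the event with the
time stamp at which $e$ is taken, and nowhere if $e$ is not taken.

At most one progress transition into a state $q'$ is taken. We may therefore define
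the formulas of $q'$ as disjunctions over these transitions $e=(q,a,g,R,q')$. The
disjunct of $\Vis_{q'}$ is $\E\,\Take_e$. The disjunct of $\Val_{q',x}$ is
$\Take_e$ if $x\in R$, and $\E\,\Take_e\land\Val_{q,x}$ otherwise. The disjunct of
$\Scan_{q'}$ is $\E\,\Take_e$ if $a$ is a marker. If $a\in\Sigma$, it is
$\Pa\,\Take_e$ for right-moving $q'$ and $\F\,\Take_e$ for left-moving $q'$.

The required formula is $\Vis_{\mathrm{accept}}$. It has a constant number of nodes
for each state, each symbol of a guard, each transition, and each pair of a
transition and a clock. \qed
\end{proof}

\section{Expressiveness of \LB}

We now describe the events that short rankers cannot reach.

\begin{definition}[Buried and pivotal events]
Let $N\ge1$. Consider consecutive nonempty intervals $B_{-N},\dots,B_N$ of the form
$(u,v]$, called blocks, with union $J$. They are saturated at an integer $j$ if,
for each $i\neq0$, the interval $B_i+j$ contains every letter that occurs in $J+j$.
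An event $p$ is
\begin{itemize}
\item coarsely $N$-buried if there are blocks with $p\in B_0$ that are saturated at
$0$, and every $B_i$ with $i\ne0$ has length at least $1$;
\item finely $N$-buried if there are blocks with $p\in B_0$ that are saturated at
every $j$ with $|j|\le N$, and $J$ has length at most $1$.
\end{itemize}
It is $N$-buried if one of the two holds. An event $p$ of $\rho$, other than the
first, is pivotal for $L$ if exactly one of $\rho$ and $\rho-p$ belongs to $L$.
\end{definition}
A buried event is neither first nor last. Dropping the two outer blocks shows that
an $(N+1)$-buried event is $N$-buried in the same sense.

\begin{lemma}\label{lem:buried}
Let $s=|\Sigma|$ and $N\ge1$.
\begin{enumerate}
\item An $N$-buried event is not the value of a ranker of depth less than $N$.
\item An event that is not the value of any ranker of depth at most
$n=sN+1+sN(2N+1)^2$ is $N$-buried.
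\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $U_i$ be the union of the blocks $B_m$ with $|m|\le N-i$. We show, by
induction on $i<N$, that no ranker of depth at most $i$ has its value in
$U_{i+1}+j$. Here $j=0$ in the coarse case and $|j|\le N-i$ in the fine case. Taking
$i=N-1$ and $j=0$ gives the claim, since $U_N=B_0$.

An event in $U_1+j$ has events with the same letter on both sides, so it is neither
$\first$ nor $\last$. Now let $i+1<N$, let $r$ have depth at most $i$, and let $j$
be in the range for $i+1$. Suppose that $r\pm1$ lies in $U_{i+2}+j$. In the coarse
case $r$ then lies in $U_{i+1}$, because the outer blocks have length at least $1$.
In the fine case it lies in $U_{i+1}+j\mp1$. Both contradict the induction
hypothesis.

Suppose that $\nxt_a(r)$ lies in $U_{i+2}+j$. Since $r$ is not in $U_{i+1}+j$, it
is to the left of that interval. By saturation, the leftmost block of $U_{i+1}+j$
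contains an $a$. This $a$ lies strictly between $r$ and $\nxt_a(r)$, which is
impossible. The case of $\prv_a$ is symmetric.

\smallskip
(2) Let $p$ be such an event, and let $V_\ell$ be the set of values of rankers of
depth at most $\ell$. We distinguish two cases.
\begin{itemize}
\item \emph{Case 1}: every point of $V_{sN}$ is at distance more than $1$ from $p$.
Put $w=0$ and $\ell_0=0$.
\item \emph{Case 2}: some $v\in V_{sN}$ has $|v-p|\le1$. Put $w=N$ and
$\ell_0=sN+1$.
\end{itemize}
For $0\le h\le sN(2w+1)$ let $\ell_h=\ell_0+h(2w+1)$, so that $\ell_h\le n$. Let
$\alpha_h<p<\beta_h$ be the points of $V_{\ell_h}$ nearest to $p$ on each side.

In Case 1, the point $\alpha_h+1$ belongs to $V_{h+1}$ and is below $p$. Hence
$\alpha_{h+1}\ge\alpha_h+1$, and likewise $\beta_{h+1}\le\beta_h-1$. In Case 2, $p$
lies strictly between $v$ and one of $v\pm1$, so $\beta_0-\alpha_0\le1$.

Let $A_h$ be the set of pairs $(a,j)$ such that $|j|\le w$ and $a$ occurs in
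$(\alpha_h,\beta_h)+j$. These sets are nonempty, decrease with $h$, and have at
most $s(2w+1)$ elements. Therefore $A_g=A_{g+N}$ for some $g$.

Fix $h$ with $g\le h<g+N$, and let $(a,j)\in A_g=A_{h+1}$. Let $r$ be a ranker of
depth at most $\ell_h$ with value $\alpha_h$. The ranker $\nxt_a(r+j)-j$ has depth
at most $\ell_{h+1}$, and its value lies in $(\alpha_h,\beta_{h+1})$. This value is
not in $(\alpha_{h+1},\beta_{h+1})$, by the choice of these two points. So $a$
occurs in $(\alpha_h,\alpha_{h+1}]+j$. Symmetrically, $a$ occurs in
$[\beta_{h+1},\beta_h)+j$.

The word is finite. So for small $\varepsilon>0$, the intervals
$[\beta_{h+1},\beta_h)+j$ and $(\beta_{h+1}-\varepsilon,\beta_h-\varepsilon]+j$
contain the same events. Take the blocks with end points
\[
\alpha_g<\dots<\alpha_{g+N}<\beta_{g+N}-\varepsilon<\dots<\beta_g-\varepsilon .
\]
They are saturated at every $|j|\le w$. Thus $p$ is coarsely $N$-buried in Case 1
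and finely $N$-buried in Case 2. \qed
\end{proof}

\begin{theorem}\label{thm:main}
For any timed language $L$, the following are equivalent.
\begin{enumerate}
\item[(a)] $L$ is definable in \LB.
\item[(b)] $L$ is accepted by a \DTA.
\item[(c)] $L$ and its complement are both accepted by \NTA.
\item[(d)] For some $k$ and $c$, both $L$ and its complement are defined by
$(k,c)$-sentences.
\item[(e)] For some $n$, $L$ is a union of $\equiv_n$-classes.
\item[(f)] For some $N$, $L$ is $N$-invariant and no $N$-buried event of any word
is pivotal for $L$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:ps} gives (a)$\Rightarrow$(b). Exchanging the terminal states of a
\DTA\ gives (b)$\Rightarrow$(c). Lemmas~\ref{lem:sentence}, \ref{lem:merge} and
\ref{lem:classes} give (c)$\Rightarrow$(d), (d)$\Rightarrow$(e) and
(e)$\Rightarrow$(a) respectively.

For (f) we use the following fact, which is immediate by induction on rankers.
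\begin{quote}
$(*)$ If $p$ is not the value of a ranker of depth at most $n$, then deleting $p$
leaves the value of every such ranker unchanged, and $\rho-p\equiv_n\rho$.
\end{quote}

Assume (e), and hence (a). Choose $N$ greater than $n$ and than all constants of a
formula for $L$. Then $L$ is $N$-invariant. By Lemma~\ref{lem:buried}(1) and $(*)$,
no $N$-buried event is pivotal.

Assume (f), and take $n$ from Lemma~\ref{lem:buried}(2). Let the \emph{core} of
$\rho$ consist of the events that are values of rankers of depth at most $n$.
Delete the other events one at a time. By $(*)$ and Lemma~\ref{lem:buried}(2), each
is $N$-buried at the moment of its deletion. So $\rho$ belongs to $L$ exactly when
its core does.

If $\rho\equiv_{n+N}\rho'$, then matching the values of equal rankers gives a
letter-preserving bijection between the two cores. It preserves the comparison of
$r+d$ with $r'$ for all $|d|\le N$. The cores are therefore $N$-equivalent, and $L$
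is a union of $\equiv_{n+N}$-classes. \qed
\end{proof}

\begin{example}\label{ex:punctual}
Let $L$ consist of the words with an $a$ at some time $t\in(0,1)$ and a $b$ at time
$t+1$. Fix $N$ and put $\varepsilon=1/(4N+2)$. Start a word with $b$ at time $0$.
For $1\le i\le2N+1$, place an $a$ at $\frac14+i\varepsilon$ and a $b$ at
$\frac54+(i-\frac12)\varepsilon$. Then move the middle one of these $b$'s right by
$\varepsilon/2$. The middle $a$ is pivotal. The blocks
$\frac14+((i-1)\varepsilon,i\varepsilon]$ show that it is finely $N$-buried. So $L$
is not definable.

This example limits Theorem~\ref{thm:main} in three ways. First, a \NTA\ accepts
$L$ by guessing the two events, so the complement is needed in (c). Second, the
complement of $L$ has an $\exists\forall\forall$ definition, so (d) cannot allow
two universal quantifiers. Third, a coarsely $3$-buried event occurs after time $2$
and is never pivotal, so fine burial is needed in (f).
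\end{example}

\section{Decision Complexities of Definability}

In this section a timed automaton is an ordinary one-way automaton \cite{AD94}. It
has no silent transitions unless we say so, its clocks measure the time since their
last reset, and its constants are in binary. We use the following known results.
\begin{itemize}
\item The region graph of a timed automaton is finite, and its paths are exactly
the projections of runs. A vertex is described by a state and a number of bits
polynomial in the number of clocks and the length of the constants \cite{AD94}.
\item Over finite words, emptiness of timed automata is PSPACE-hard and
universality is undecidable \cite{AD94,AM04}. Our convention $\tau_1=0$ is met by
prefixing a fresh letter.
\item An \MITL\ formula can be translated into a timed automaton for its finite
models that has exponentially many clocks. Its states and constants can be stored,
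and its transitions tested, in exponential space. See \cite{HKMMP25} for this
pointwise version, with past, of the construction in \cite{AFH96}.
\item Satisfiability of \MF\ is EXPSPACE-hard \cite{PS12}.
\end{itemize}

Let $\mathcal A$ and $\mathcal B$ be timed automata for $L$ and its complement. We
form an automaton $\mathcal C$ that reads a word $\rho$ with one marked event $p$,
other than the first. It runs one of $\mathcal A,\mathcal B$ on $\rho$ and the other
on $\rho-p$, and accepts if both do. So $\mathcal C$ accepts exactly when $p$ is
pivotal.

We give $\mathcal C$ a fresh initial state, whose transitions are unguarded and
reset all clocks. It can then read words that start at any positive time.
Translation in time affects neither acceptance nor burial, so we may assume that
all intervals considered below lie in positive time.

Let $\mathcal C$ have state set $Q$, $m$ clocks, and constants at most $c\ge1$. The
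\emph{class} of a clock value is the member of
$\{0\},(0,1),\{1\},\dots,\{c\},(c,\infty)$ that contains it. The configuration of a
run \emph{at time $t$} is the one reached after all events up to and including $t$.

Fine burial involves arbitrarily many blocks in each of arbitrarily many
translates. A fixed set of clocks cannot follow them all. We first replace the
blocks by two loops.

\begin{definition}[Patterns]
A run of $\mathcal C$ loops on $H=(u,v]$ if it is in the same state at $u$ and at
$v$, and every clock either
\begin{enumerate}
\item[(i)] is not reset in $H$ and has the same class at $u$ and at $v$, or
\item[(ii)] stays below $1$ from $u$ to $v$, including just before its resets.
\end{enumerate}
A $W$-pattern is an accepting run on a word with mark $p$, together with reals
$u_1<v_1<p\le u_2<v_2\le u_1+1$, such that for all integers $|j|\le W$ and for
$i=1,2$, the run loops on $(u_i,v_i]+j$ and this interval contains every letter
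that occurs in $(u_1,v_2]+j$.
\end{definition}

\begin{lemma}\label{lem:pattern}
The following are equivalent.
\begin{enumerate}
\item For every $N$, $\mathcal C$ accepts a word whose mark is finely $N$-buried.
\item For every $W$, there is a $W$-pattern.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume (1) and fix $W$. Take an accepting run on a word whose mark is finely
$N$-buried, where $N\ge W$ and $N\ge(|Q|(4c+4)^m)^{2W+1}$. Let $t_0<\dots<t_N$ be
the end points of the blocks to the left of $B_0$. For each such end point $t$ and
each $|j|\le W$, record the state at $t+j$, the classes of the clocks at $t+j$, and
the set of clocks reset in $(t_0,t]+j$. Two end points $u_1<v_1$ have the same
record.

Fix $j$. A clock that is not reset in $(u_1,v_1]+j$ satisfies (i). A clock that is
reset there was already reset in $(t_0,u_1]+j$, because the records agree. Since
$v_1-t_0\le1$, it satisfies (ii). So the run loops on $(u_1,v_1]+j$. This interval
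contains a translated block, and hence every letter of $J+j$. The blocks to the
right of $B_0$ yield $u_2$ and $v_2$ in the same way.

\smallskip
For the converse we first show how to pump. Suppose that a run loops on $H=(u,v]$,
and that $(u,u+\varepsilon]\subseteq H$ contains no event. Insert into
$(u,u+\varepsilon]$, at arbitrary distinct times, some copies of the sequence of
letters of $H$. On each copy, take the transitions that the run takes in $H$.

A clock of type (i) is still not reset, and it stays in one class throughout $H$. A
clock of type (ii) is only reset more often. So at every event of $H$ its value is
in $(0,1)$, as it was in the old run. Hence all guards hold. Every clock reset in a
copy is reset again by the original events of $H$, so the configuration at $v$ is
unchanged. We obtain a run on the new word that agrees with the old run outside
$H$.

Now assume (2) and take an $N$-pattern. Choose $\varepsilon>0$ smaller than both
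$v_i-u_i$, such that no interval $(u_i,u_i+\varepsilon]+j$ with $|j|\le N$ contains
an event. Cut each of the two intervals $(u_i,u_i+\varepsilon]$ into $N$ blocks. For
every $|j|\le N$, insert one copy of the letters of $(u_i,v_i]+j$ into the $j$th
translate of each of these blocks.

The intervals $(u_i,v_i]+j$ are pairwise disjoint and do not contain $p$. So the
insertions are independent, and $\mathcal C$ accepts the new word. The $2N$ blocks,
together with $B_0=(u_1+\varepsilon,u_2]$, show that its mark is finely $N$-buried.
\qed
\end{proof}

\begin{theorem}\label{thm:decide}
Consider the problem of deciding whether a timed language is definable in \LB.
\begin{enumerate}
\item It is in PSPACE when timed automata for the language and its complement are
given. It is PSPACE-complete for deterministic timed automata.
\item It is EXPSPACE-complete for \MITL\ formulas, and already for \MF\ formulas.
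\item It is undecidable when only a nondeterministic timed automaton for the
language is given.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Upper bounds.} The language $L$ is $c$-invariant. By
Theorem~\ref{thm:main}, it is not definable exactly when, for every $N$,
$\mathcal C$ accepts a word with an $N$-buried mark. Burial is monotone in $N$. So
by Lemma~\ref{lem:pattern}, this happens exactly when one of the following holds:
\begin{itemize}
\item for every $N$, $\mathcal C$ accepts a word with a coarsely $N$-buried mark;
\item for every $N$, there is an $N$-pattern.
\end{itemize}

We test each condition with a \emph{monitor}. This is a timed automaton with silent
transitions that simulates $\mathcal C$ and emits ticks. It may start before the
word and continue after it. One extra clock, reset on every transition, forces a
positive delay before each event. Time stamps then increase strictly. Also, a
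silent transition at time $t$ comes after an event at time $t$, as intervals of the
form $(u,v]$ require.

The first monitor guesses a set $A\subseteq\Sigma$ and a sequence of consecutive
intervals, in which it allows only letters of $A$. One interval contains the mark.
For each of the others, it checks with one clock that the length is at least $1$,
checks that all letters of $A$ occur, and emits a tick at the end. It has an
accepting run with at least $N$ ticks on each side of the mark exactly when
$\mathcal C$ accepts a word with a coarsely $N$-buried mark.

The second monitor guesses four increasing times within one time unit, and resets a
separate clock at each. From then on it resets each of these clocks whenever it
reaches $1$. The four clocks signal the successive integer translates of
$u_1,v_1,u_2,v_2$. Call one translate of $(u_1,v_2]$ a \emph{round}. In each round
the monitor checks the two loops and the condition on letters. For this it
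remembers
\begin{itemize}
\item the state of $\mathcal C$ and the classes of its clocks at the start of the
current loop;
\item which of these clocks have since been reset, and which have been seen with a
value of at least $1$;
\item the sets of letters seen in the three parts of the round.
\end{itemize}
The mark must occur in the middle part of some round, and every other round ends
with a tick. The monitor may stop checking after any round. It has an accepting run
with at least $N$ ticks on each side of the mark exactly when an $N$-pattern exists.

Let $R$ bound the number of vertices in the region graph of a monitor. Suppose that
an accepting path has more than $R$ ticks on each side of the mark. Then each side
contains a cycle with a tick, and repeating the cycles gives arbitrarily many ticks
on both sides. So it suffices to search for one path with more than $R$ ticks on
each side.

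A nondeterministic search stores one vertex and two counters bounded by $R+1$. This
takes space polynomial in $\log|Q|$, $m$, $\log c$ and $|\Sigma|$, plus the space
needed to test transitions of $\mathcal C$. By Savitch's theorem, the problem is in
PSPACE for explicitly given $\mathcal A$ and $\mathcal B$. A deterministic automaton
is complemented by completing it and exchanging final and non-final states. For a
formula $\phi$, we use the automata of $\phi$ and $\neg\phi$ and obtain EXPSPACE.

\smallskip\noindent\emph{Lower bounds.}
Let $K$ be a timed language and $b$ a fresh letter. Let $K^b$ consist of the words
of $K$ followed by zero or more $b$'s, with consecutive $b$'s at most $1$ apart. We
claim that $K^b$ is definable exactly when $K$ is empty.

If $K$ is empty, so is $K^b$. Otherwise, append $2N+1$ letters $b$ at unit distances
to a word of $K$, starting two time units after its end. The middle $b$ is pivotal.
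The blocks $(t-1,t]$, one for each $b$-event $t$, show that it is coarsely
$N$-buried. Since $N$ is arbitrary, Theorem~\ref{thm:main} proves the claim.

For (1), emptiness stays PSPACE-hard for deterministic automata, as one can give
each transition its own letter. A deterministic automaton for $K$ yields one for
$K^b$ with one more clock.

For (2), let $K$ be defined by an \MF\ formula $\phi$. Obtain $\phi'$ by replacing
each subformula $\F_I\psi$ with $\F_I(\neg b\land\psi)$. Then $K^b$ is defined by
\[
\neg b\land\phi'\land
\neg\F\bigl(b\land(\F\neg b\lor(\F b\land\neg\F_{(0,1]}b))\bigr).
\]

For (3), let $K$ be the complement of the language of a given automaton
$\mathcal A$. The complement of $K^b$ is accepted by a timed automaton, which checks
that the word has the wrong shape, or that two consecutive $b$'s are more than $1$
apart, or that $\mathcal A$ accepts the part before the $b$'s. This language is
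definable exactly when $\mathcal A$ is universal. \qed
\end{proof}

In cases (1) and (2), an equivalent formula can be computed whenever one exists.
Enumerate the \LB\ formulas $\phi$, translate $\phi$ and $\neg\phi$ into timed
automata, and test their intersections with $\mathcal B$ and $\mathcal A$,
respectively, for emptiness.

\section{Discussion}

The equivalence of \LB\ and \DTA\ is one part of a larger picture, which closely
follows the untimed theory of DA.
\begin{itemize}
\item In partially ordered timed automata, nondeterminism can be removed whenever it
suffices for both a language and its complement. Unlike in the untimed theorem of
Pin and Weil, the corresponding first-order sentences must have a single universal
quantifier (Example~\ref{ex:punctual}).
\item For languages of timed automata there are just two obstructions to
definability, coarse and fine burial of pivotal events. Testing for them has the
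same complexity as emptiness for deterministic timed automata, and as satisfiability
for \MITL.
\item Theorem~\ref{thm:interp} bounds the modal depth of a separating formula. We
have not determined its optimal size.
\item We do not know whether separability by \LB\ is decidable for two arbitrary
timed automata. The untimed problem is decidable \cite{PRZ13}.
\end{itemize}
All our proofs concern finite strictly monotonic words. Simultaneous events and
infinite words are not treated here.

\begin{thebibliography}{99}

\bibitem{AD94} R. Alur, D. L. Dill. A theory of timed automata.
\emph{Theoretical Computer Science} 126, 1994.

\bibitem{AFH96} R. Alur, T. Feder, T. A. Henzinger. The benefits of relaxing
punctuality. \emph{Journal of the ACM} 43(1), 1996.

\bibitem{AM04} R. Alur, P. Madhusudan. Decision problems for timed automata: a
survey. \emph{SFM-RT}, 2004.

\bibitem{CLP20a} L. Clemente, S. Lasota, R. Pi\'orkowski. Determinisability of
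one-clock timed automata. \emph{CONCUR}, 2020.

\bibitem{CLP20b} L. Clemente, S. Lasota, R. Pi\'orkowski. Timed games and
deterministic separability. \emph{ICALP}, 2020.

\bibitem{EVW02} K. Etessami, M. Y. Vardi, T. Wilke. First-order logic with two
variables and unary temporal logic. \emph{Information and Computation} 179(2), 2002.

\bibitem{HKMMP25} H.-M. Ho, S. N. Krishna, K. Madnani, R. Majumdar, P. K. Pandya.
MightyPPL: verification of MITL with past and Pnueli modalities. arXiv:2510.01490,
2025.

\bibitem{KMMP23} S. N. Krishna, K. Madnani, R. Majumdar, P. K. Pandya.
Satisfiability checking of multi-variable TPTL with unilateral intervals is
PSPACE-complete. \emph{CONCUR}, 2023. arXiv:2309.00386.

\bibitem{KMP17} S. N. Krishna, K. Madnani, P. K. Pandya. Making metric temporal
logic rational. arXiv:1705.01501, 2017.

\bibitem{LLPP26} S. Lasota, M. Lehaut, J. Parreaux, R. Pi\'orkowski. One-clock
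synthesis problems. arXiv:2601.04902, 2026.

\bibitem{LP17} K. Lodaya, P. K. Pandya. Deterministic temporal logics and interval
constraints. arXiv:1703.02193, 2017.

\bibitem{PS10} P. K. Pandya, S. S. Shah. Unambiguity in timed regular languages:
automata and logics. \emph{FORMATS}, 2010.

\bibitem{PS12} P. K. Pandya, S. S. Shah. The unary fragments of metric interval
temporal logic: bounded versus lower bound constraints. \emph{ATVA}, 2012. Full
version: arXiv:1305.3204.

\bibitem{PS14} P. K. Pandya, S. S. Shah. Deterministic logics for UL.
arXiv:1401.2714, 2014.

\bibitem{PW97} J.-\'E. Pin, P. Weil. Polynomial closure and unambiguous product.
\emph{Theory of Computing Systems} 30(4), 1997.

\bibitem{PRZ13} T. Place, L. van Rooijen, M. Zeitoun. Separating regular languages
by piecewise testable and unambiguous languages. \emph{MFCS}, 2013. arXiv:1304.6734.

\bibitem{Sch76} M.-P. Sch\"utzenberger. Sur le produit de concat\'enation non
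ambigu. \emph{Semigroup Forum} 13, 1976.

\bibitem{STV01} T. Schwentick, D. Th\'erien, H. Vollmer. Partially-ordered two-way
automata: a new characterization of DA. \emph{DLT}, 2001.

\bibitem{TW98} D. Th\'erien, T. Wilke. Over words, two variables are as powerful as
one quantifier alternation. \emph{STOC}, 1998.

\bibitem{WI09} P. Weis, N. Immerman. Structure theorem and strict alternation
hierarchy for FO$^2$ on words. \emph{Logical Methods in Computer Science} 5(3), 2009.

\end{thebibliography}
\end{document}
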